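\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}
\def\cS{{\mathcal S}}
\def\cV{{\mathcal V}}
\def\bW{{\bf W}}
\newcommand{\nw}[1]{\Vert #1\Vert_{W}}
\newcommand{\nm}[1]{\Vert #1\Vert}

\begin{document}

\title[Weil positivity and prolate functions]{Weil positivity and prolate functions\\ the semi-local case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, with no hypothesis on the zeros of $\zeta$, that for all large $\lambda$ the Weil quadratic form on $[\lambda^{-1},\lambda]$ is positive definite on the prolate vectors built from the first $5.8\,\lambda^2$ even prolate functions. All primes up to $\lambda^2$ enter this form, and the space contains its near radical, where it takes values of size about $e^{-4\pi\lambda^2}$. On the near radical the form is bounded below by about $2\log\lambda$ times the mass that leaks out of the interval. Beyond the near radical its spectrum, relative to this mass, converges to the spectrum of the Weil form on a \emph{fixed} interval. In this way positivity at the archimedean place propagates to arbitrarily many primes. Positivity on the sum of this space and its mirror image is equivalent to RH.
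\end{abstract}

\maketitle

\section*{Introduction}

By Weil's criterion \cite{Weil}, the Riemann Hypothesis (RH) amounts to the positivity, on compactly supported functions on $\R_+^*$, of the quadratic form
\[
QW(f)=\sum_{\gamma}\widehat f(\gamma)\,\overline{\widehat f(\bar\gamma)},\qquad \widehat f(z)=\int_0^\infty f(u)u^{-iz}d^*u ,
\]
where $\frac12+i\gamma$ runs through the non-trivial zeros of $\zeta$, with multiplicity. The restriction $QW_\lambda$ of this form to $L^2([\lambda^{-1},\lambda],d^*u)$ involves only the primes $p\le\lambda^2$. It is closed and lower bounded, with discrete spectrum $\epsilon_1(\lambda)\le\epsilon_2(\lambda)\le\cdots$ (\cite{CC2}, \cite[Theorem 3.6]{CCM}). Yoshida \cite{yoshida} proved that $QW_\lambda\geq0$ for $\lambda=\sqrt2$, the last value for which no prime contributes. Connes and Consani \cite{CC1} explained the positivity in this archimedean case by means of Sonin's space and prolate functions, and proposed to carry their method to the semi-local case, where primes are present.

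They then found a serious obstacle \cite{CC2}: $QW_\lambda$ has about $2\lambda^2$ minuscule eigenvalues. Let $h_0,h_2,h_4,\dots$ be the even prolate functions on $[-\lambda,\lambda]$, let $\chi_n$ be their eigenvalues for the truncated Fourier transform, and put $\delta_n=1-|\chi_n|$. For $M\ge3$ let
\[
V_M=\Big\{h\in{\rm span}(h_0,h_2,\dots,h_{2M-2})\ \Big|\ h(0)=0,\ \textstyle\int h=0\Big\}.
\]
With $\cE(h)(u)=u^{1/2}\sum_{k\ge1}h(ku)$ the map of \cite{Co-zeta}, the \emph{prolate vector} of $h$ and its \emph{leakage} are
\[
f_h=\cE(h)\big|_{[\lambda^{-1},\lambda]},\qquad \cL(h)=\int_0^{1/\lambda}|\cE(h)(u)|^2d^*u .
\]
The prolate vectors coming from modes with $\delta_n$ small form the \emph{near radical}. Numerically they reproduce the eigenvectors of the minuscule eigenvalues \cite{CC2,CCM,ACL}, and $\epsilon_1(\lambda)$ follows $\delta_4\asymp\lambda^9e^{-4\pi\lambda^2}$. On these vectors the terms of the explicit formula cancel to this precision, so that no estimate of the separate terms can decide the sign.

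As far as we know, the sign has not been determined for large $\lambda$ even on the first prolate vector. Connes and Kastoris \cite{CK}, improving on Kastoris, bound the \emph{absolute value} of the energy of a smoothed version of it by $C\delta_4(\log\lambda)^3$. Andrews, Connes and La Gatta \cite{ACL} split $QW_\lambda$ into a near radical block and a complement, and study the positivity of the complement under a hypothesis. Positivity on a whole interval is known only for bounded $\lambda$; see the computer-assisted preprint \cite{Zhu} for $\lambda=e^{0.8}$. The trace method of Alp\"oge and Furman \cite{AF} counts positive directions of Weil's form but does not locate them. Our main result gives the sign on the entire near radical, and on a space almost three times as large.

\begin{thm}\label{thmpos}
There are $\varepsilon>0$ and $\lambda_0$ such that, for $\lambda\ge\lambda_0$, $M\le5.8\,\lambda^2$ and $h=\sum a_nh_n\in V_M$,
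\[
QW(f_h)\ \ge\ \varepsilon\,\cL(h)\ \ge\ \varepsilon^2\sum_n(1-\chi_n^2)\,|a_n|^2 .
\]
\end{thm}

The last sum is $\nm{\sin(\alpha)h}^2$, where $\alpha$ is the angle operator between the two cutoff projections, which governs the archimedean analysis of \cite{CC1}.

The reason for Theorem \ref{thmpos} is a self-similarity of the Weil form. Put $c=2\pi\lambda^2$ and let $\kappa_n$ be the eigenvalue of the prolate differential operator on $h_n$. For $\mu>1$ let $V(\mu)=V_M$, where $M$ is the number of even $n$ with $\kappa_n\le\mu^2c^2$. One has
\begin{equation}\label{count}
M\sim 2\lambda^2\,\mu E(1/\mu),\qquad E(k)=\int_0^1\sqrt{\tfrac{1-k^2t^2}{1-t^2}}\,dt .
\end{equation}

\begin{thm}\label{thmself}
Fix $\mu>1$. Let $\nu_1(\lambda)\le\nu_2(\lambda)\le\cdots$ be the eigenvalues of the form $h\mapsto QW(f_h)$ on $V(\mu)$, relative to the form $\cL$. Then for every $j$,
\[
\lim_{\lambda\to\infty}\nu_j(\lambda)=\epsilon_j(\sqrt\mu).
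\]
\end{thm}

On $V(\mu)$ the primes up to $\lambda^2$ thus reduce to the primes up to $\mu$. For $\mu<2$ none is left, and Theorem \ref{thmpos} follows from archimedean positivity. The range announced in \cite{Zhu} would replace $5.8$ by $15$. For any $C$, Theorem \ref{thmself} also shows that $QW_\lambda$ becomes positive on the first $C\lambda^2$ modes after a number of linear conditions that does not grow with $\lambda$. This is a semi-local counterpart of the essential positivity in \cite[\S3]{CC1}.

On the near radical itself we obtain the size of the form.

\begin{thm}\label{thmnear}
There is an absolute constant $C$ with the following property. For every $\eta>0$ there are $\tau>0$ and $\lambda_0$ such that, if $\lambda\ge\lambda_0$ and $\delta_{2M-2}\le\tau$, then
\[
(2-\eta)\log\lambda\cdot\cL(h)\ \le\ QW(f_h)\ \le\ (2\log\lambda+C\log M)\,\cL(h),\qquad\forall h\in V_M .
\]
\end{thm}

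The condition on $M$ allows $(2+o(1))\lambda^2$ modes. When $M=\lambda^{o(1)}$ the theorem gives $QW(f_h)\sim2\log\lambda\cdot\cL(h)$, uniformly in $h$.

\begin{cor}\label{coreig}
$(i)$~For fixed $j$ and large $\lambda$ one has $\epsilon_j(\lambda)\le C_j\,\delta_{2j+2}\log\lambda$.

$(ii)$~There are absolute $C,\tau>0$ such that, for large $\lambda$, $\epsilon_j(\lambda)\le C\lambda^2(\log\lambda)^2\delta_{2j+2}$ for all $j$ with $\delta_{2j+2}\le\tau$.

$(iii)$~Let $k_\lambda=f_h$ be the trial vector of \cite{CCM}, where $h$ is the combination of $h_0,h_4$ with $\int h=0$ and $\int_0^\infty h^2=1$. Then
\[
QW(k_\lambda)\sim\frac{32}{11}\,C_0\,\delta_4\log\lambda,\qquad C_0=\frac2\pi\sum_{k\ge1}\frac{\arcsin(1/k)}k=1.420\ldots
\]
\end{cor}

Part $(i)$ replaces the factor $(\log\lambda)^3$ of \cite{CK,ACL} by $\log\lambda$. This agrees with the computations of \cite{ACL}, in which $\epsilon_1(\lambda)/(\delta_4\log\lambda)$ stays between $4.9$ and $8.8$.

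We do not prove RH, and we give no lower bound for $\epsilon_1(\lambda)$. The last theorem shows where the difficulty lies. The form $QW_\lambda$ is invariant under $\iota f(u)=f(u^{-1})$. So for $\mu<2$ and large $\lambda$ it is positive on $\cV(\mu)=\{f_h\mid h\in V(\mu)\}$ and also on $\iota\cV(\mu)$.

\begin{thm}\label{thmrh}
Fix $\mu>1$. Then RH holds if and only if $QW_\lambda\geq0$ on $\cV(\mu)+\iota\cV(\mu)$ for all large $\lambda$.
\end{thm}

We now describe the proof. Since $\cE(h)$ lies in the radical of $QW$, the energy of $f_h$ equals that of the part of $\cE(h)$ outside the interval. This observation comes from \cite{CC2} and is also the starting point of \cite{CK}. The outer part is a sum of dilates of the tail $\phi$ of the Fourier transform of $h$, which we introduce in Section \ref{secttails}. Passing to the tail removes the exponentially small scale from the problem. In Section \ref{sectharm} we show that the $k$-th dilate of $\phi$ has \emph{additive} frequency close to $k\lambda^2$. Only the prolate differential equation is used there, which is why the estimates hold uniformly over all modes.

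Section \ref{sectprimes} contains the main step. Chebyshev's identity $\sum_{d|k}\Lambda(d)=\log k$ turns the sum over the primes into multiplication of the $k$-th dilate by $\log k$. We write the archimedean term as $\log|x|+\log|\xi|$, which is Burnol's conductor operator \cite{Burnol}. The frequency localization shows that these two cancel, up to a bounded form and two visibly positive terms. Theorem \ref{thmnear} follows in Section \ref{sectnear}. In Section \ref{sectself} a compactness argument identifies the limit of the bounded form and gives Theorems \ref{thmself} and \ref{thmpos}. Theorem \ref{thmrh} is proved in Section \ref{sectends}.

\numberwithin{thm}{section}
\setcounter{thm}{0}

\section{Prolate functions and their tails}\label{secttails}

We take $\lambda\ge2$ and set $N=\lambda^2$, so that $c=2\pi N$. Even functions on $\R$ are identified with functions on $(0,\infty)$, with $\nm{g}^2=\int_0^\infty|g|^2$. The Fourier transform $\F g(\xi)=\int_\R g(x)e^{-2\pi ix\xi}dx$ is then a unitary involution. All our forms commute with complex conjugation, so we work with real $h$ and $f$. Implied constants do not depend on $\lambda$; they may depend on $\mu$ once it is fixed. The prolate operator is
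\[
\bW=\partial_y(y^2-1)\partial_y+c^2y^2 .
\]
We use the following classical facts, in which $n$ is always even.

\smallskip
\noindent(P1) \cite{Slepian} The $h_n$ form an orthonormal basis of the even functions supported in $[-\lambda,\lambda]$. On that interval $\F h_n=\chi_nh_n$, where $\chi_n$ has sign $(-1)^{n/2}$ and $1>|\chi_0|>|\chi_2|>\cdots>0$. The entire function $y\mapsto\F h_n(\lambda y)$ is an eigenfunction of $\bW$ with eigenvalue $\kappa_n$, and $0<\kappa_0<\kappa_2<\cdots$.

\smallskip
\noindent(P2) \cite{Landau} For fixed $\tau\in(0,1)$, the number of even $n$ with $\delta_n\le\tau$ is $(2+o(1))\lambda^2$. By \cite{Osipov}, if $n\geq2$ and $\kappa_n>c^2$ then $n<\frac2\pi\sqrt{\kappa_n}\,E(c/\sqrt{\kappa_n})<n+3$, and $\kappa_n>c^2$ holds for $n\ge2c/\pi$. This gives \eqref{count}.

\smallskip
\noindent(P3) \cite{MS,Fuchs} For fixed $n$ and $\lambda\to\infty$, $h_n$ tends uniformly and in $L^2$ to the normalized Hermite function $H_n$. Moreover $\kappa_n=O(c)$ and $\delta_n\sim C_n\lambda^{2n+1}e^{-4\pi\lambda^2}$ with $C_n>0$.

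\smallskip
As in \cite[Proposition 4.5]{CC1}, we consider the tails
\[
\psi_n(y)=\lambda^{1/2}\,\F h_n(\lambda y)\,1_{|y|>1}.
\]
By (P1) and Parseval's formula they are pairwise orthogonal, $\nm{\psi_n}^2=1-\chi_n^2$, and $\bW\psi_n=\kappa_n\psi_n$ on $(1,\infty)$. To $h=\sum a_nh_n$ we attach
\[
\phi_h=\sum a_n\psi_n,\qquad \check\phi_h=\sum a_n\chi_n\psi_n .
\]
From $\F(\F h_n-\chi_nh_n)=(1-\chi_n^2)h_n-\chi_n(\F h_n-\chi_nh_n)$ one gets
\begin{equation}\label{fouriertail}
\int_0^N|\F\phi_h|^2=\sum(1-\chi_n^2)^2a_n^2,\qquad \lambda\,\F\phi_h(Ny)=-\check\phi_h(y)\quad(y>1).
\end{equation}

We also need a crude bound. Suppose that $h$ involves only modes with $\kappa_n\le\mu^2c^2$, and put $H(y)=\lambda^{1/2}h(\lambda y)$. The identity $(1-y^2)H'(y)=\int_y^1(\bW H-c^2t^2H)\,dt$ gives $|H'(y)|\ll c^2\nm h(1-y)^{-1/2}$ on $[0,1)$. Hence, for an absolute constant $A$, the supremum and the total variation of $h$ and of $f_h$ are $\ll\lambda^A\nm h$. Enlarging $A$, we get
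\begin{equation}\label{crude}
|\widehat{f_h}(z)|\ll\frac{\lambda^A\nm h}{1+|z|},\qquad|\Im z|\le\tfrac12 .
\end{equation}

\section{The harmonics of the tail}\label{sectharm}

In this section we study the sum of the dilates of a tail. Let $\cD$ be the real linear span of the $\psi_n$ and of $C_c^\infty(1,\infty)$. For $\phi\in\cD$ we let
\[
\nw\phi=\nm\phi+c^{-2}\nm{\bW\phi},\qquad \phi_k(y)=\phi(ky)\,1_{|y|>1},
\]
\[
s=\cS\phi=\sum_{k\ge1}\phi_k,\qquad s_2=\sum_{k\ge2}\phi_k,\qquad s_{\log}=\sum_{k\ge2}(\log k)\,\phi_k .
\]
These series converge in $L^2$, by Lemma \ref{ortho} and \eqref{diag} below. Orthogonality of the $\psi_n$ gives $\nw{\phi_h}\le(1+\mu^2)\nm{\phi_h}$ whenever $h$ involves only modes with $\kappa_n\le\mu^2c^2$. \emph{In the proofs of this section we normalize $\nw\phi=1$.}

\begin{lem}\label{amplitude}
For $y\ge2$ one can write $\phi(y)=\frac2y\,\Re\big(e^{icy}B(1/y)\big)$, where $B$ depends linearly on $\phi$ and
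\[
\nm B_{L^2(0,1/2)}+c^{-1}\nm{B'}_{L^2(0,1/2)}\ll\nw\phi .
\]
\end{lem}

\begin{proof}
For $y\ge2$ one has $|\phi''|\ll c^2|\phi|+|\phi'|+|\bW\phi|$. On each unit interval, $\nm{\phi'}\ll t\nm\phi+t^{-1}\nm{\phi''}$ for all $t\ge1$. Taking first $t$ a large constant and then $t=c$, we obtain
\begin{equation}\label{elliptic}
c^{-1}\nm{\phi'}_{L^2(2,\infty)}+c^{-2}\nm{\phi''}_{L^2(2,\infty)}\ll1 .
\end{equation}
The function $\varphi=y\phi$ satisfies $y(\varphi''+c^2\varphi)=\bW\phi+\phi''$. Put $b=e^{-icy}(\varphi'+ic\varphi)/(2ic)$ and $B(w)=b(1/w)$. Then $\varphi=2\Re(e^{icy}b)$ and $2icy\,b'=e^{-icy}(\bW\phi+\phi'')$. The bounds follow from \eqref{elliptic}, since $\int|B|^2dw=\int|b|^2y^{-2}dy$ and $\int|B'|^2dw=\int|b'|^2y^2dy$.
\end{proof}

Let $\beta(Y)=\nm B_{L^2(0,1/Y)}$. For $2\le Y\le c$,
\begin{equation}\label{supB}
\sup_{(0,1/Y)}|B|^2\le Y\beta(Y)^2+2\beta(Y)\nm{B'}\ll c\,\beta(Y)\nw\phi .
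\end{equation}
For $k\ge1$, $y>1$ and $ky\ge2$ one has $\phi_k=e_k+e_{-k}$, where the \emph{harmonics} are
\[
e_k(y)=\frac{e^{icky}}{ky}\,B\Big(\frac1{ky}\Big),\qquad e_{-k}=\overline{e_k}.
\]
Their norms are given by
\begin{equation}\label{diag}
\int_{Y_1}^{Y_2}|e_k|^2dy=\frac1k\int_{1/kY_2}^{1/kY_1}|B|^2dw .
\end{equation}

\begin{lem}\label{ortho}
Let $1\le Y_1<Y_2\le\infty$ and $2\le Y\le c$. Summing over the integers $j\ne k$ with $|j|Y_1\ge Y$ and $|k|Y_1\ge Y$, one has
\[
\sum_{j\ne k}\log(e|j|)\log(e|k|)\,\Big|\int_{Y_1}^{Y_2}\overline{e_j}\,e_k\,dy\Big|\ll Y_1^{-2}\,\beta(Y)\,\nw\phi .
\]
For $Y_1\le2$ the same holds with $\log y\,dy$ in place of $dy$.
\end{lem}

\begin{proof}
Let $B_k(w)$ be $B(w/|k|)$ for $k>0$ and its conjugate for $k<0$. In the variable $w=1/y$ the integral is $|jk|^{-1}\int e^{ic(k-j)/w}\,\overline{B_j}B_k\,dw$. On $(0,1/Y_1)$ one has $\nm{B_k}\le|k|^{1/2}\beta(Y)$ and $\nm{B_k'}\ll c|k|^{-1/2}$. Together with \eqref{supB}, this shows that $w^2\overline{B_j}B_k$, which vanishes at $0$, has total variation
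\[
\ll c\,Y_1^{-2}\beta(Y)\,\big(|j/k|^{1/2}+|k/j|^{1/2}\big)
\]
on that interval. One integration by parts bounds the integral by a constant times
\[
Y_1^{-2}\beta(Y)\,\frac{|j|+|k|}{|j-k|\,|jk|^{3/2}} .
\]
This is summable over $j\neq k$ against the logarithms. For the last assertion replace $w^2$ by $w^2\log(1/w)$, which has bounded variation on $(0,1)$.
\end{proof}

Put $\cB(\phi)=\int_0^{1/2}|B|^2\log(1/w)\,dw$. Lemma \ref{ortho} and \eqref{diag} give $\nm{s_2}^2=2\cB(\phi)+O(\nw\phi^2)$. Consequently
\begin{equation}\label{Bbounds}
\begin{gathered}
\cB(\phi)\ll\nm s^2+\nw\phi^2,\\
\nm s^2+\int_1^\infty\phi^2\log y\,dy\ll\cB(\phi)+\nw\phi^2\ll\log c\,\nw\phi^2 .
\end{gathered}
\end{equation}
For the last step, split the integral $\cB(\phi)$ at $w=1/c$ and use \eqref{supB}.

The next lemma locates the frequencies of $\phi_k$. We let $\mathcal A$ be the Fourier multiplier
\[
a(\xi)=\log^+(|\xi|/N).
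\]

\begin{lem}\label{freq}
$(i)$~For $k\ge1$, $Y\ge1$ and $|\xi|\le N/2$,
\[
\Big|\int_Y^\infty\phi_k(y)\,e^{2\pi i\xi y}dy\Big|\ll k^{-3/2}\,Y^{-1/2}\,\nw\phi .
\]
$(ii)$~For $k\ge2$,
\[
\nm{\F\phi_k}_{L^2(0,N/2)}\ll k^{-7/6}\nw\phi,\qquad \nm{(\mathcal A-\log k)\phi_k}\ll k^{-7/6}\log k\,\nw\phi .
\]
In particular $\nm{\mathcal As_2-s_{\log}}\ll\nw\phi$.
\end{lem}

\begin{proof}
$(i)$~The variation of $wB(w)$ on $(0,t)$ is at most $t^{1/2}\nm B+t^{3/2}\nm{B'}\ll ct^{1/2}$. Also $|ck\pm2\pi\xi|\ge ck/2$. Integration by parts gives the bound when $kY\ge2$. For $k=1$, the range $y<2$ is handled by Schwarz's inequality.

$(ii)$~Let $b_k=e^{-icky}e_k$, extended by $0$ to $y\le1$. By Lemma \ref{amplitude} and \eqref{supB},
\[
\nm{b_k}^2\ll\min\Big(\frac1k,\frac c{k^2}\Big),\qquad\sup|b_k|^2\ll\frac c{k^2},\qquad\int_1^\infty|b_k'|^2\ll\frac c{k^2}+\frac{c^2}{k^3}.
\]
For $0<t\le1$ use $\nm{b_k(\cdot+t)-b_k}^2\ll t^2\int_1^\infty|b_k'|^2+t\sup|b_k|^2$. For all $t$ use the bound $4\nm{b_k}^2$. Together they give
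\[
\nm{b_k(\cdot+t)-b_k}^2_{L^2(\R)}\ll k^{-1}\min(1,ct/k),\qquad\forall t>0 .
\]
We integrate against $t^{-5/3}dt$ and apply Plancherel's formula. For the Fourier transform of $e_k$ on $\R$ this yields
\[
\int_\R|\F e_k(\xi)|^2\,\Big|\frac\xi{kN}-1\Big|^{2/3}d\xi\ll k^{-7/3}.
\]
The even function $\phi_k$ is the sum of $e_k$, its conjugate and their reflections. Both estimates follow, the second because $|\log^+|x|-\log k|\ll(\log k)\,|x/k-1|^{1/3}$ for real $x$ and $k\ge2$.
\end{proof}

Summing $(i)$ over $k$, we get for $Y\ge1$ and $|\xi|\le N/2$,
\begin{equation}\label{lowfreq}
\Big|\int_Y^\infty s(y)\,e^{2\pi i\xi y}dy\Big|\ll Y^{-1/2}\nw\phi .
\end{equation}
Let $r(y)=y^{1/2}s(y)$, viewed on $\R_+^*$. By \eqref{lowfreq} and integration by parts, $\widehat r$ is continuous on the strip $|\Im z|\le\frac12$, and there
\begin{equation}\label{rhat}
|\widehat r(z)|\ll(1+|z|)\,\nw\phi .
\end{equation}

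It remains to see that summation cannot make a tail small.

\begin{lem}\label{coercive}
For $2\le Y\le c$ one has $\nm\phi\ll Y^{3/2}\nm s+Y^{-1/2}\nw\phi$. Hence, for fixed $\mu$ and large $\lambda$,
\begin{equation}\label{coer}
\nw{\phi_h}\ll\nm{\cS\phi_h},\qquad\forall h\in V(\mu).
\end{equation}
\end{lem}

\begin{proof}
Write $\beta=\beta(Y)$, so that $\nm\phi_{L^2(Y,\infty)}\le2\beta$. Lemma \ref{ortho} on $(Y,\infty)$ gives $\nm s^2\ge\beta^2-O(Y^{-2}\beta)$. Thus $\beta\ll\nm s+Y^{-2}$.

On $(1,Y)$ we split
\[
s=\cS(\phi1_{y\le Y})+\sum_{k<Y}(\phi1_{y>Y})_k+\sum_{k\ge Y}\phi_k .
\]
The second term has norm $\ll Y^{1/2}\beta$. By Lemma \ref{ortho} and \eqref{diag}, the third has squared norm $\ll\beta^2\log(eY)+\beta$ on $(1,Y)$. M\"obius inversion writes $\phi1_{y\le Y}$ as a signed sum of the dilates of $\cS(\phi1_{y\le Y})$ by squarefree $k<Y$. Its norm is therefore at most $2Y^{1/2}\nm{\cS(\phi1_{y\le Y})}$. We conclude that
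\[
\nm\phi\ll Y^{1/2}\nm s+Y\beta+(Y\beta)^{1/2}\ll Y^{1/2}\nm s+Y^{3/2}\beta+Y^{-1/2},
\]
and the bound on $\beta$ gives the first claim. For \eqref{coer} take $Y$ large in terms of $\mu$.
\end{proof}

\section{The primes against the archimedean place}\label{sectprimes}

For $\phi\in\cD$ we define
\begin{equation}\label{defQ}
Q(\phi)=\int_1^\infty s^2\log y\,dy+\int_0^\infty|\F s|^2\log\xi\,d\xi-2\langle s\mid s_{\log}\rangle+2\int_1^\infty s\,dy\int_1^\infty\frac sy\,dy .
\end{equation}
The first two terms come from the archimedean place, the third from all the primes together, and the last from the poles.

\begin{prop}\label{explicit}
$(i)$~Let $h\in V_M$, $\phi=\phi_h$ and $r=y^{1/2}\cS\phi$. Then $\cL(h)=\nm{\cS\phi}^2$ and $QW(f_h)=Q(\phi)$. For every zero $\frac12+i\gamma$,
\begin{equation}\label{atzeros}
\widehat{f_h}(\gamma)=-\lambda^{i\gamma}\,\widehat r(-\gamma).
\end{equation}
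$(ii)$~For $\phi\in C_c^\infty(1,\infty)$ one has $Q(\phi)=QW(y^{1/2}\cS\phi)$.
\end{prop}

\begin{proof}
The function $h$ has compact support and bounded variation, and $h(0)=\F h(0)=0$. Poisson's formula therefore gives, away from the jumps,
\begin{equation}\label{poisson}
\cE(h)\big(1/(\lambda y)\big)=\cE(\F h)(\lambda y)=r(y),\qquad y>1 .
\end{equation}
This proves $\cL(h)=\nm{\cS\phi}^2$. Since $\int h=0$, the sum $\sum_kh(ku)$ stays bounded as $u\to0$. Moreover $\cE(h)$ vanishes for $u>\lambda$. Its Fourier transform is thus holomorphic for $\Im z>-\frac12$, and
\begin{equation}\label{mellin}
\widehat{f_h}(z)+\lambda^{iz}\,\widehat r(-z)=\zeta(\tfrac12-iz)\int_0^\lambda h(x)\,x^{-1/2-iz}dx .
\end{equation}
This gives \eqref{atzeros}, and hence $QW(f_h)=\sum_\gamma\widehat r(\gamma)\widehat r(-\gamma)$. In both cases $(i)$ and $(ii)$ it remains to show that this sum equals $Q(\phi)$. That is the explicit formula for $r$, and it is proved in Appendix \ref{app}.
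\end{proof}

We come to the main step. Let $m(\xi)=\min(\log^+\xi,\log N)$, so that $\log\xi=m(\xi)+a(\xi)-\log^+(1/\xi)$.

\begin{prop}\label{cancel}
For every $\phi\in\cD$,
\begin{equation}\label{decomp}
Q(\phi)=\int_0^\infty m\,|\F s|^2d\xi+\int_0^\infty a\,|\F\phi|^2d\xi+R(\phi),
\end{equation}
where the quadratic form $R$ satisfies $|R(\phi)|\ll\nw\phi^2+\nm s^2$ with an absolute constant.
\end{prop}

\begin{proof}
Write $O$ for any quantity $\ll\nw\phi^2+\nm s^2$. By \eqref{lowfreq}, the pole term and $\int_0^1|\F s|^2\log(1/\xi)\,d\xi$ are $O$. Hence
\[
R(\phi)=\int s^2\log y\,dy+\langle s\mid\mathcal As\rangle-\langle\phi\mid\mathcal A\phi\rangle-2\langle s\mid s_{\log}\rangle+O .
\]
Since $s=\phi+s_2$, Lemma \ref{freq} $(ii)$ gives
\[
\langle s\mid\mathcal As\rangle-\langle\phi\mid\mathcal A\phi\rangle=\langle s+\phi\mid\mathcal As_2\rangle=\langle s+\phi\mid s_{\log}\rangle+O .
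\]
Therefore $R(\phi)=\int s^2\log y\,dy-\langle s_2\mid s_{\log}\rangle+O$. The range $y<2$ contributes $O$ to the integral. By Lemma \ref{ortho} only the diagonal terms matter in what is left, and with $x=1/w$,
\[
R(\phi)=2\int_0^{1/2}|B(w)|^2\Big(\sum_{k\le x/2}\frac{\log(x/k)}k-\sum_{2\le k<x}\frac{\log k}k\Big)dw+O .
\]
Each of the two sums equals $\frac12\log^2x+O(\log x)$. The integral is thus $\ll\cB(\phi)$, and \eqref{Bbounds} concludes the proof.
\end{proof}

Both integrals in \eqref{decomp} are non-negative. For a tail, \eqref{fouriertail} gives the second one in closed form:
\begin{equation}\label{second}
\int_0^\infty a\,|\F\phi_h|^2d\xi=\int_1^\infty\check\phi_h^{\,2}\,\log y\,dy .
\end{equation}

\section{The near radical}\label{sectnear}

Throughout this section $\delta_{2M-2}\le\tau\le\frac14$ and $\lambda$ is large. By (P2) and \eqref{count}, all the modes involved have $\kappa_n\le4c^2$. So $V_M\subset V(2)$, and \eqref{coer} holds with an absolute constant.

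\begin{lem}\label{few}
Let $\phi$ be in the span of $\psi_0,\dots,\psi_{2M-2}$.

$(i)$~One has $\sup_{(0,1/3)}|B|^2\ll M\nm\phi^2$ and $\cB(\phi)\ll\log M\,\nm\phi^2$.

$(ii)$~One has $\nm{\F s}_{L^2(0,\tau N)}\ll\tau^{1/8}\nm\phi$.
\end{lem}

\begin{proof}
$(i)$~The function $\varphi=(y^2-1)^{1/2}\psi_n$ satisfies $\varphi''+q\varphi=0$, with
\[
q=c^2+\frac{c^2-\kappa_n}{y^2-1}+\frac1{(y^2-1)^2}.
\]
On $[3,\infty)$ one has $q\asymp c^2$ and $\int|q'|/q\ll1$. The quantity $G=\varphi^2+\varphi'^2/q$ satisfies $|G'|\le G|q'|/q$. It is therefore comparable to its mean over $[3,4]$, which is $\ll\nm{\psi_n}^2$ by \eqref{elliptic}. Thus the amplitude of $\psi_n$ is $\ll\nm{\psi_n}$ on $(0,\frac13)$. Schwarz's inequality gives the first claim. Splitting $\cB(\phi)$ at $w=1/M$ gives the second.

$(ii)$~Let $g(y)=\phi(ky)$ on all of $\R$, so that $\nm g=k^{-1/2}\nm\phi$. Write $g=g_1+g_2$, where $g_1$ carries the frequencies $|\xi|\le N$. By \eqref{fouriertail}, $\nm{g_1}^2\le2\tau\nm g^2$. Now
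\[
\phi_k=1_{|y|>1}\,g_1+g_2-1_{|y|\le1}\,g_2 .
\]
For $|\xi|\le\tau N$ one has $\F g_2(\xi)=0$, and
\[
|\F(1_{|y|\le1}g_2)(\xi)|\le\int_{|\xi'|>N}\frac{|\F g_2(\xi')|}{\pi|\xi-\xi'|}\,d\xi'\ll N^{-1/2}\nm g .
\]
Hence $\nm{\F\phi_k}_{L^2(0,\tau N)}\ll\tau^{1/2}k^{-1/2}\nm\phi$. We use this for $k\le\tau^{-3/4}$, and Lemma \ref{freq} $(ii)$ for larger $k$. The sum over $k$ is $\ll\tau^{1/8}\nm\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmnear}]
Let $h\in V_M$ and $\phi=\phi_h$. By \eqref{coer} and Proposition \ref{cancel}, $|R(\phi)|\le C\nm s^2$. By Lemma \ref{few} $(ii)$, once $\tau N\ge1$,
\[
(1-C\tau^{1/4})\log(\tau N)\,\nm s^2\le\int m\,|\F s|^2\le\log N\,\nm s^2 .
\]
By \eqref{second}, \eqref{Bbounds} and Lemma \ref{few} $(i)$ applied to $\check\phi_h$,
\[
0\le\int a\,|\F\phi|^2\le C\log M\,\nm s^2 .
\]
Insert these bounds in \eqref{decomp}, and choose $\tau$ small and then $\lambda$ large. Proposition \ref{explicit} gives the theorem.
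\end{proof}

\begin{proof}[Proof of Corollary \ref{coreig}]
The space $V_{j+2}$ has dimension at least $j$. By Lemma \ref{few} $(i)$ and \eqref{Bbounds}, on this space $\cL(h)\ll\log(j+2)\,\delta_{2j+2}\nm h^2$. In view of Theorem \ref{thmnear} and the min-max principle, $(i)$ and $(ii)$ only require lower bounds for $\nm{f_h}$.

$(i)$~For fixed $n$ one has $\nm{xh_n}^2\le\kappa_n/(2\pi\lambda)^2\ll1$. Hence $\nm{h_n(k\,\cdot)}_{L^2(1,\infty)}\ll k^{-3/2}$. By (P3) and dominated convergence, $\cE(h_n)\to\cE(H_n)$ in $L^2([1,\infty),d^*u)$. These limits are linearly independent by M\"obius inversion. Thus $\nm{f_h}\gg_j\nm h$.

$(ii)$~M\"obius inversion gives $\nm h_{L^2(1/\lambda,\lambda)}\le2\lambda\nm{f_h}$. By scaling, the Fourier transform from $L^2(0,1/\lambda)$ to $L^2(0,\lambda)$ has a norm $\theta_0<1$ that does not depend on $\lambda$. Therefore
\[
(1-\tau)\nm h\le\nm{\F h}_{L^2(0,\lambda)}\le\theta_0\nm h+2\lambda\nm{f_h}.
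\]
For $\tau<1-\theta_0$ this gives $\nm{f_h}\gg\nm h/\lambda$. Finally $\log(j+2)\ll\log\lambda$ by (P2).

$(iii)$~Write $h=a_0h_0+a_4h_4$. Since $H_4(0)^2=\frac38H_0(0)^2$, one has $a_4^2\to\frac8{11}$. Since $\F h(0)=0$, one has $h(0)=O(\delta_4)$. By (P3) there is a combination $h_*$ of $h_0,h_2$, with bounded coefficients, such that $h_*(0)=1$ and $\int h_*=0$. Then $h'=h-h(0)h_*$ lies in $V_3$.

By \eqref{atzeros}, \eqref{rhat} and \eqref{crude}, for some absolute $A'$,
\[
|\widehat{f_{h'}}(\gamma)|\ll\lambda^{A'}\min\big(|\gamma|\,\delta_4^{1/2},\,|\gamma|^{-1}\big)\le\lambda^{A'}\delta_4^{1/8}|\gamma|^{-1/2}.
\]
Using \eqref{crude} for $h_*$ as well, we get $QW(k_\lambda)=QW(f_{h'})+o(\delta_4)$. Theorem \ref{thmnear} gives $QW(f_{h'})\sim2\log\lambda\,\nm{\cS\phi_{h'}}^2$. The modes $0$ and $2$ contribute $O(\delta_2^{1/2})=o(\delta_4^{1/2})$ to this norm, and $\nm{\psi_4}^2\sim2\delta_4$. It remains to show that $\nm{\cS\psi}^2\to C_0$ for $\psi=\psi_4/\nm{\psi_4}$.

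We use Dunster's uniform approximation \cite{Dunster}, in the form recalled in \cite[(44)]{CK}. With $\sigma^2=\kappa_4/c^2\to0$ and $\Xi(y)=\int_1^y\big(\frac{t^2-\sigma^2}{t^2-1}\big)^{1/2}dt$, the function $\psi$ is proportional on $(1,\infty)$ to
\[
\big((y^2-1)(y^2-\sigma^2)\big)^{-1/4}\,\Xi^{1/2}\,\Big(J_0(c\Xi)+O\big(c^{-1}\min(1,(c\Xi)^{-1/2})\big)\Big).
\]
It follows that, in $L^2(1,\infty)$,
\[
\psi=\pm\frac2{\sqrt\pi}\,\frac{\cos(c\Xi-\pi/4)}{(y^2(y^2-1))^{1/4}}+o(1).
\]
Hence the $k$-th dilate of $\psi$ has squared norm tending to $\frac2{\pi k}\arcsin\frac1k$. Two distinct dilates $j\ne k$ are asymptotically orthogonal. Indeed the derivatives of the phases $\Xi(jy)\pm\Xi(ky)$ converge, locally smoothly on $(1,\infty)$, to analytic functions that are not identically zero. Finally, by Lemmas \ref{ortho} and \ref{few} $(i)$, the dilates with $k\ge K$ have a sum of squared norm $O(K^{-1/2})$.
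\end{proof}

\section{Reduction to a fixed interval}\label{sectself}

We fix $\mu>1$ and let $\lambda\to\infty$. Let $q(\sigma)=QW(y^{1/2}\sigma)$ be the Weil form on $L^2((1,\mu),dy)$. By scaling invariance its eigenvalues are the $\epsilon_j(\sqrt\mu)$. The conductor formula \eqref{conductor} shows that
\begin{equation}\label{qform}
q(\sigma)=\int_0^\infty|\F\sigma|^2\log^+\xi\,d\xi+R_\infty(\sigma),
\end{equation}
where $R_\infty$ is a bounded form. This is clear on $C_c^\infty(1,\mu)$. It extends to all $\sigma$, because both sides are closed forms with this space as a core, as one sees by shrinking the support and mollifying.

By M\"obius inversion $\cS$ is an automorphism of $L^2(1,\mu)$. The space $\cS C_c^\infty(1,\mu)$ is again a core for $q$. Indeed, for $\sigma\in C_c^\infty(1,\mu)$ the function $\cS^{-1}\sigma$ is smooth on $[1,\mu]$ and vanishes near $\mu$. Cutting it off near $1$ yields elements of $\cS C_c^\infty(1,\mu)$ that tend to $\sigma$ in $L^1$ with bounded variation, hence in the norm of $q$.

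For $g\in C_c^\infty(1,\mu)$ one has $Q(g)=q(\cS g)$ by Proposition \ref{explicit} $(ii)$. Comparing \eqref{decomp} with \eqref{qform} gives
\begin{equation}\label{Rlimit}
R(g)\to R_\infty(\cS g)\qquad(\lambda\to\infty).
\end{equation}

We first show that every test function on $(1,\mu)$ is nearly a tail.

\begin{lem}\label{recovery}
There are linear maps $g\mapsto h$ from $C_c^\infty(1,\mu)$ to $V(\mu)$ such that, for each $g$, one has $\nm h\ll_g\lambda^A$ and $\nw{\phi_h-g}=O(c^{-l})$ for every $l$. Moreover $\cS\phi_h\to\cS g$ in $L^2$, and $Q(\phi_h)\to q(\cS g)$.
\end{lem}

\begin{proof}
Let $G(x)=\lambda^{-1/2}g(x/\lambda)$. Outside $[-\lambda,\lambda]$ the norm of $\F G$ is $O(c^{-\infty})$. Inside, $\F G=\sum a_nh_n$ with $a_n=\langle\psi_n\mid g\rangle$. Hence $\sum a_n\psi_n=g+O(c^{-\infty})$ in $L^2$.

Let $Xg\in\ell^2$ be the sequence of the $a_n$ with $\kappa_n>\mu^2c^2$, so that $\nm{Xg}\le\nm g$. On these sequences let $K\ge\mu^2$ be multiplication by $\kappa_n/c^2$. With $D=\partial(y^2-1)\partial$, integration by parts gives $KXg=X(y^2g)+c^{-2}XDg$. Since $g$ is supported in $[1,\mu']$ for some $\mu'<\mu$, iteration yields
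\[
Xg=c^{-2}\sum_{i\ge0}K^{-i-1}XD(y^{2i}g).
\]
Now $\nm{D(y^{2i}g)}_{C^{2l}}\ll_l(1+i)^{2l+2}\mu'^{\,2i}\nm g_{C^{2l+2}}$. Induction on $l$ therefore gives $\nm{Xg}\ll_{l,\mu'}c^{-2l}\nm g_{C^{2l}}$.

So $h^0=\sum_{\kappa_n\le\mu^2c^2}a_nh_n$ has tail $g+O(c^{-\infty})$ in $L^2$. The same argument applies to $c^{-2}\bW g=y^2g+c^{-2}Dg$, whose coefficients are $\kappa_na_n/c^2$. Hence $\nw{\phi_{h^0}-g}=O(c^{-\infty})$.

The numbers $h^0(0)$ and $\F h^0(0)$ are $O(\lambda^A)$ by Section \ref{secttails}. We cancel them by a combination of $h_0$ and $h_2$. The determinant $(\chi_2-\chi_0)h_0(0)h_2(0)$ of this system has a non-zero limit by (P3), and the tails $\psi_0,\psi_2$ are exponentially small. This defines $h$.

By \eqref{Bbounds}, $\nm{\cS(\phi_h-g)}=O(c^{-\infty})$. We now compare \eqref{decomp} for $\phi_h$ and for $g$. The first terms differ by $o(1)$, because $m\le\log N$. The third terms differ by $o(1)$, by the bound on $R$. The second term tends to $0$ for $g$. For $\phi_h$ it is $\ll\log c\,\nm{\check\phi_h}^2$ by \eqref{second} and \eqref{Bbounds}, and $\nm{\check\phi_h}=\nm{\F\phi_h}_{L^2(N,\infty)}=O(c^{-\infty})$.
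\end{proof}

Conversely, tails of bounded energy can only converge to functions on $(1,\mu)$.

\begin{lem}\label{compact}
Let $\lambda_i\to\infty$, and let $\phi^i$ be the tail of an element of $V(\mu)$ at $\lambda=\lambda_i$. Assume that $s^i=\cS\phi^i$ is bounded in $L^2$ and that $Q(\phi^i)$ is bounded above. Then a subsequence of $(s^i)$ converges in $L^2$ to some $\sigma\in L^2(1,\mu)$, and along it $q(\sigma)\le\liminf Q(\phi^i)$.
\end{lem}

\begin{proof}
By \eqref{coer}, $\nw{\phi^i}$ is bounded. By Proposition \ref{cancel}, so is $\int m|\F s^i|^2$. For $2\le T\le N_i/2$ this gives $\int_T^\infty|\F s^i|^2\ll1/\log T$. Combining with \eqref{lowfreq},
\[
\int_Y^\infty|s^i|^2=\big\langle\F s^i\mid\F(s^i1_{y>Y})\big\rangle\ll(T/Y)^{1/2}+(\log T)^{-1/2}.
\]
The Kolmogorov--Riesz criterion shows that $(s^i)$ is relatively compact. Passing to a subsequence, we may assume that $s^i\to\sigma$ strongly and $\phi^i\to\phi^\infty$ weakly.

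One has $\nm{(c^{-2}\bW)^l\phi^i}\le\mu^{2l}\nm{\phi^i}$, while $(c^{-2}\bW)^lg\to y^{2l}g$ for $g\in C_c^\infty(1,\infty)$. Hence $(c^{-2}\bW)^l\phi^i\to y^{2l}\phi^\infty$ weakly, and $\nm{y^{2l}\phi^\infty}\ll\mu^{2l}$ uniformly in $l$. So $\phi^\infty$ is supported in $[1,\mu]$. For the same $g$, Lemma \ref{freq} $(i)$ and integration by parts give $\langle\phi_k^i\mid g\rangle\ll_gk^{-3/2}$. Dominated convergence then shows that $\sigma=\cS\phi^\infty$.

Let $0<\delta\le1$ and choose $g\in C_c^\infty(1,\mu)$ with $\nm{g-\phi^\infty}\le\delta$. Then $\limsup\nw{\phi^i-g}\ll1$ and $\limsup\nm{\cS(\phi^i-g)}\ll\delta$. Lemma \ref{coercive} gives
\[
\limsup\nm{\phi^i-g}\ll Y^{3/2}\delta+Y^{-1/2},\qquad\forall Y\ge2 .
\]
Letting $\delta\to0$ and then $Y\to\infty$, we find that $\phi^i\to\phi^\infty$ strongly. Therefore
\[
\nm{c^{-2}\bW\phi^i}^2=\langle\phi^i\mid(c^{-2}\bW)^2\phi^i\rangle\to\nm{y^2\phi^\infty}^2,
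\]
and $c^{-2}\bW\phi^i\to y^2\phi^\infty$ strongly as well. This improves the bound above to $\limsup\nw{\phi^i-g}\ll\delta$.

The bound on $R$ in Proposition \ref{cancel} now gives $\limsup|R(\phi^i)-R(g)|\ll\delta$. With \eqref{Rlimit} and the boundedness of $R_\infty$, we obtain $R(\phi^i)\to R_\infty(\sigma)$. Finally $m$ increases to $\log^+\xi$, and the second term of \eqref{decomp} is non-negative. Fatou's lemma and \eqref{qform} give $q(\sigma)\le\liminf Q(\phi^i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmself}]
By Proposition \ref{explicit} and \eqref{coer}, $\cL$ is positive definite on $V(\mu)$ for large $\lambda$. The $\nu_j(\lambda)$ are then the min-max values of $Q(\phi_h)/\nm{\cS\phi_h}^2$.

Apply Lemma \ref{recovery} to a $j$-dimensional subspace of $C_c^\infty(1,\mu)$. The Gram matrices of both forms converge. Since $\cS C_c^\infty(1,\mu)$ is a core for $q$, this gives $\limsup\nu_j(\lambda)\le\epsilon_j(\sqrt\mu)$.

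Next choose $\lambda_i\to\infty$ such that $\nu_j(\lambda_i)\to\liminf\nu_j(\lambda)$, and take the first $j$ eigenvectors, orthonormal for $\cL$. By Lemma \ref{compact}, along a subsequence their images $\cS\phi$ converge to an orthonormal family in $L^2(1,\mu)$. The same lemma, applied to each fixed linear combination, shows that $q(\sigma)\le\liminf\nu_j(\lambda)\,\nm\sigma^2$ on the span of this family. Hence $\epsilon_j(\sqrt\mu)\le\liminf\nu_j(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmpos}]
One has $4E(1/2)=5.869\ldots$ By \eqref{count} we can fix $\mu<2$ such that $V_M\subset V(\mu)$ for $M\le5.8\,\lambda^2$ and large $\lambda$.

By Yoshida's theorem \cite{yoshida}, $QW\ge0$ on functions supported in $[1,2]$. We claim that $\epsilon_1(\sqrt\mu)>0$. Otherwise there is a non-zero $f$ supported in $[1,\mu]$ with $QW(f)=0$. Its dilates $f(\cdot/t)$, $1\le t\le2/\mu$, are then null vectors of a non-negative form on $[1,2]$. They span a space of infinite dimension, which contradicts the discreteness of the spectrum.

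Theorem \ref{thmself} now gives $QW(f_h)\ge\frac12\epsilon_1(\sqrt\mu)\,\cL(h)$ for large $\lambda$. The second inequality is \eqref{coer}, since $\nm{\phi_h}^2=\sum(1-\chi_n^2)a_n^2$.
\end{proof}

\section{The two ends of the interval}\label{sectends}

The vectors of $\cV(\mu)$ leak through the lower end of $[\lambda^{-1},\lambda]$, and those of $\iota\cV(\mu)$ through the upper end. We show that the interaction between the two ends detects every zero off the line.

\begin{proof}[Proof of Theorem \ref{thmrh}]
RH clearly implies the positivity. Assume conversely that the positivity holds. Take a real $g\in C_c^\infty(1,\min(\mu,2))$, so that $\cS g=g$, and put $r_0=y^{1/2}g$. Let $h$ be given by Lemma \ref{recovery}, and $f=f_h$. One has
\[
QW(f\pm\iota f)=2\,QW(f)\pm2\sum_\gamma\widehat f(\gamma)^2 .
\]
Hence $|\sum\widehat f(\gamma)^2|\le QW(f)$, and the right side stays bounded as $\lambda\to\infty$.

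By \eqref{atzeros}, and \eqref{rhat} applied to $\phi_h-g$,
\[
\widehat f(\gamma)=-\lambda^{i\gamma}\,\widehat{r_0}(-\gamma)+O(|\gamma|\,c^{-l})\qquad\text{for every }l .
\]
We use this for $|\gamma|\le\lambda^{4A+1}$. For larger $\gamma$ we use \eqref{crude} and the rapid decay of $\widehat{r_0}$. It follows that the continuous function
\[
\Gamma(x)=\sum_\gamma\widehat{r_0}(-\gamma)^2\,e^{i\gamma x}
\]
equals $\sum\widehat f(\gamma)^2+o(1)$ at $x=2\log\lambda$. It is therefore bounded on $[0,\infty)$, and its Laplace transform is holomorphic for $\Re w>0$. For $\Re w>\frac12$ this transform is the meromorphic function $\sum\widehat{r_0}(-\gamma)^2/(w-i\gamma)$. So $\widehat{r_0}(-\gamma)=0$ whenever $\Re(i\gamma)>0$. As $g$ is arbitrary, $\zeta$ has no zero to the right of the critical line.
\end{proof}

\appendix

\section{The explicit formula for the tail}\label{app}

We complete the proof of Proposition \ref{explicit}. Here $\lambda$ and $\phi$ are fixed, and the implied constants may depend on them. We use the explicit formula in the following form \cite{Weil,CC2}. Let $\theta$ be the Riemann--Siegel function, and let $\Phi$ be smooth, with $\Phi(x)=\Phi(x^{-1})$ and $\Phi(x)=O(x^{-3/2})$ at infinity. Then
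\begin{equation}\label{ef}
\sum_\gamma\widehat\Phi(\gamma)=2\,\widehat\Phi(\tfrac i2)+\int_\R\widehat\Phi(t)\,\frac{2\theta'(t)}{2\pi}\,dt-2\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}\,\Phi(n).
\end{equation}

In both cases of Proposition \ref{explicit} the following hold.
\begin{enumerate}
\item[(a)] $s(y)=O(1/y)$, and $s$ has variation $O(1)$ on each interval $[Y,2Y]$.
\item[(b)] $\int_y^\infty\phi=O(1/y)$.
\item[(c)] $\widehat r(\gamma)=O(1/|\gamma|)$, and $\widehat r(t)=O(|t|^{-2/3})$ for real $t$.
\end{enumerate}
For $\phi\in C_c^\infty(1,\infty)$ this is immediate. For $\phi=\phi_h$, \eqref{poisson} gives $s(y)=\lambda^{-1/2}y^{-1}\sum_kh(k/\lambda y)$. This last sum is bounded, has bounded jumps at the points of an arithmetic progression, and has a bounded derivative between them. That proves (a). The expansion $\F h(\xi)=h(\lambda)\frac{\sin2\pi\lambda\xi}{\pi\xi}+O(\xi^{-2})$ gives (b). Finally (c) follows from \eqref{crude}, \eqref{mellin} and the convexity bound for $\zeta$.

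For $x\ge1$ let $I(x)=\int_1^\infty\phi(xy)s(y)\,dy$. By (a), (b) and integration by parts, $I(x)=O(x^{-2})$. The autocorrelation $\Phi(x)=\int r(xy)r(y)\,d^*y$ is continuous, and for $x\ge1$,
\[
\Phi(x)=x^{1/2}\sum_{k\ge1}I(kx)=O(x^{-3/2}).
\]
One has $\widehat\Phi(z)=\widehat r(z)\widehat r(-z)$ for $|\Im z|<\frac12$, and on the boundary by continuity. We apply \eqref{ef} to the convolution of $\Phi$ with a symmetric smooth approximate identity. By (c) and the decay of $\Phi$, dominated convergence applies to every term. So \eqref{ef} holds for $\Phi$ itself.

The pole term is $2\widehat r(\frac i2)\widehat r(-\frac i2)=2\int s\,dy\int s\,y^{-1}dy$. The double series over $n$ and $k$ converges absolutely, so that
\[
\sum_n\frac{\Lambda(n)}{\sqrt n}\,\Phi(n)=\sum_{n,k}\Lambda(n)\,I(nk)=\sum_{l}(\log l)\,I(l)=\langle s\mid s_{\log}\rangle .
\]
For the archimedean term, \cite[Lemma 1.3]{CC1} states that the multiplicative Fourier transform of $\xi^{1/2}\F s(\xi)$, evaluated at $-t$, is $e^{2i\theta(t)}\widehat r(t)$. Multiplication by the logarithm of the variable acts as $i\partial_t$ on these transforms, and $e^{-2i\theta}(-i\partial_t)e^{2i\theta}=-i\partial_t+2\theta'$. Both $\widehat r\,'$ and $\theta'\widehat r$ are in $L^2$, by (a) and (c). We obtain Burnol's formula \cite{Burnol}
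\begin{equation}\label{conductor}
\int_\R|\widehat r(t)|^2\,\frac{2\theta'(t)}{2\pi}\,dt=\int_0^\infty s^2\log y\,dy+\int_0^\infty|\F s|^2\log\xi\,d\xi .
\end{equation}
Adding the three contributions gives $\sum_\gamma\widehat r(\gamma)\widehat r(-\gamma)=Q(\phi)$.

\begin{thebibliography}{99}

\bibitem{AF} L.~Alp\"oge, R.~Furman, \emph{More than two thirds of the zeta zeros are simple and on the critical line}, arXiv:2608.13637.

\bibitem{ACL} R.~Andrews, A.~Connes, A.~La Gatta, \emph{The uncertainty operator, the Weil ground state and the zeros of zeta: a numerical study and conditional positivity of the Weil quadratic form}, arXiv:2611.13129.

\bibitem{Burnol} J.-F.~Burnol, \emph{Sur les formules explicites. I. Analyse invariante}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{331} (2000), 423--428.

\bibitem{Co-zeta} A.~Connes, \emph{Trace formula in noncommutative geometry and the zeros of the Riemann zeta function}, Selecta Math. (N.S.) \textbf{5} (1999), 29--106.

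\bibitem{CC1} A.~Connes, C.~Consani, \emph{Weil positivity and Trace formula, the archimedean place}, arXiv:2006.13771.

\bibitem{CC2} A.~Connes, C.~Consani, \emph{Spectral triples and $\zeta$-cycles}, arXiv:2106.01715.

\bibitem{CCM} A.~Connes, C.~Consani, H.~Moscovici, \emph{Zeta spectral triples}, arXiv:2511.22755.

\bibitem{CK} A.~Connes, D.~Kastoris, \emph{On eigenvalues of the Weil quadratic form}, arXiv:2612.11934.

\bibitem{Dunster} T.~M.~Dunster, \emph{Asymptotics of prolate spheroidal wave functions}, J. Class. Anal. \textbf{11} (2017), 1--21.

\bibitem{Fuchs} W.~H.~J.~Fuchs, \emph{On the eigenvalues of an integral equation arising in the theory of band-limited signals}, J. Math. Anal. Appl. \textbf{9} (1964), 317--330.

\bibitem{Landau} H.~J.~Landau, H.~O.~Pollak, \emph{Prolate spheroidal wave functions, Fourier analysis and uncertainty III}, Bell System Tech. J. \textbf{41} (1962), 1295--1336.

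\bibitem{MS} J.~Meixner, F.~W.~Sch\"afke, \emph{Mathieusche Funktionen und Sph\"aroidfunktionen}, Springer, 1954.

\bibitem{Osipov} A.~Osipov, \emph{Certain inequalities involving prolate spheroidal wave functions and associated quantities}, Appl. Comput. Harmon. Anal. \textbf{35} (2013), 359--393.

\bibitem{Slepian} D.~Slepian, H.~O.~Pollak, \emph{Prolate spheroidal wave functions, Fourier analysis and uncertainty I}, Bell System Tech. J. \textbf{40} (1961), 43--63.

\bibitem{Weil} A.~Weil, \emph{Sur les ``formules explicites'' de la th\'eorie des nombres premiers}, Medd. Lunds Univ. Mat. Sem. (1952), 252--265.

\bibitem{yoshida} H.~Yoshida, \emph{On Hermitian forms attached to zeta functions}, Adv. Stud. Pure Math. \textbf{21} (1992), 281--325.

\bibitem{Zhu} X.~Zhu, \emph{Weil positivity in compact windows: a finite reduction, certified two-sided bounds, and a Landau--Widom decay law}, arXiv:2608.24827.

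\end{thebibliography}
\end{document}
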